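\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}

\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Contracted Surfaces and Fiber Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi: X \to Y$ be a projective bundle, or any bundle of rational homogeneous varieties, over a complex projective variety. We show that a pseudo-effective surface class killed by $\pi_{*}$ is a limit of effective cycles contracted by $\pi$, as conjectured by Debarre, Jiang and Voisin. The same holds for a bundle with any normal projective fiber $F$ and connected reductive structure group, provided that $b_{1}(Y)=0$ or $b_{3}(F)=0$.
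\end{abstract}

\maketitle

\section{Introduction}

A subvariety is \emph{contracted} by a morphism if its image has smaller dimension. This paper is about the following question.

\begin{ques} \label{mainquestion}
Let $\pi: X \to Y$ be a morphism of complex projective varieties and let $\alpha \in H_{4}(X,\RR)$ be a pseudo-effective class with $\pi_{*}\alpha = 0$. Is $\alpha$ a limit of non-negative combinations of surfaces contracted by $\pi$?
\end{ques}

The Strong Conjecture of \cite{djv13} predicts a positive answer for cycles of every dimension. It is proved there for curves, using the relative Kleiman criterion, and for divisors. The divisor case is closely tied to the theorem of \cite{lehmann15} that a pseudo-effective divisor which is numerically trivial on the fibers is numerically a pullback. Both cases rest on the positivity theory of divisors, and surfaces are the first cycles to which that theory does not apply directly.

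For surfaces, \cite{fl16} answers Question \ref{mainquestion} when $X$ is a fourfold and $\pi$ has relative dimension one, and for certain movable classes. It singles out projective bundles of relative dimension at least two as a case its methods do not reach. For such bundles the kernel of $\pi_{*}$ is spanned by contracted subvarieties (see \cite{fl17}), so the whole difficulty lies in the signs of the coefficients. Our first theorem settles this case for surface classes.

\begin{thrm} \label{homogeneous}
Let $\pi: X \to Y$ be an \'etale locally trivial fibration of complex projective varieties whose fiber is a rational homogeneous variety. Then Question \ref{mainquestion} has a positive answer for $\pi$.
\end{thrm}

There is no assumption on the dimension or the singularities of $Y$, nor on the bundle. The pseudo-effective cones of a projective bundle are known over a curve \cite{fulger11}, and in some cases with vanishing discriminant \cite{misra20}, but not in general. Theorem \ref{homogeneous} says that the face cut out by $\pi_{*}$ is nonetheless determined by the restrictions of the bundle to curves.

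The fiber can be allowed to be arbitrary if we impose a condition on odd cohomology.

\begin{thrm} \label{general}
Let $G$ be a connected reductive group, let $P$ be a principal $G$-bundle over a complex projective variety $Y$, and let $F$ be a normal projective $G$-variety. Suppose that $b_{1}(Y) = 0$ or $b_{3}(F) = 0$. Then Question \ref{mainquestion} has a positive answer for $P \times^{G} F \to Y$.
\end{thrm}

The group may be trivial. For instance, the theorem applies to both projections of $Y \times F$ when $Y$ is a K3 surface or a smooth rational surface and $F$ is any normal projective variety. Even for two surfaces, \cite[Section 3]{fl16} treats such products only under an extra hypothesis on their cones of curves.

Here are two consequences of Theorem \ref{homogeneous}. The first allows the fiber dimension to jump. It covers the blow-up of a local complete intersection, and the Abel--Jacobi map $C^{(d)} \to \mathrm{Pic}^{d}(C)$ of a smooth curve in every degree.

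\begin{cor} \label{coherent}
Let $\cF$ be a coherent sheaf on a complex projective variety $Y$. Question \ref{mainquestion} has a positive answer for $\PP(\cF) \to Y$, and for every Grassmannian of locally free quotients of $\cF$.
\end{cor}

The second is a codimension two counterpart of the definition of an ample vector bundle.

\begin{cor} \label{wedge}
Let $E$ be a vector bundle of rank at least two on a complex projective variety $Y$, let $H$ be an ample divisor on $Y$, and let $\xi$ be the tautological class on $\pi: \PP(E) \to Y$. Then $\bigwedge^{2}E$ is ample if and only if, for $c \gg 0$, the class $\xi^{2} + c\,\pi^{*}H^{2}$ is positive on every non-zero pseudo-effective surface class.
\end{cor}

These results do not decide the full conjecture. We do not answer Question \ref{mainquestion} for a general morphism, and we prove nothing about cycles of dimension three or more.

\subsection{Outline}
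We may assume that $\alpha$ is a limit of normalized classes of surfaces $S_{n}$ whose degree over $Y$ is negligible compared to their degree in $X$. We would like to break $S_{n}$ into pieces by flowing along one-parameter groups of automorphisms, as in \cite{hirschowitz84} and \cite{fmss95}. Usually $X$ has no automorphisms over $Y$. The main point is that, after a base change to a cover of $S_{n}$ itself, the bundle acquires enough meromorphic automorphisms \emph{with small poles}. They come from a Borel reduction whose root bundles have almost non-negative degree. Flowing along them changes the class of $S_{n}$ very little, and degenerates it to contracted surfaces together with one surface of Borel fixed points. That last surface lies in a product, where the Hodge Index Theorem applies.

Over a curve, such reductions are found by improving one simple root at a time, as in \cite{harder68}; see \cite{flq24} for heights on flag bundles over curves. We use the same strategy. The rank one step imitates the construction of small points in \cite{zhang95}, with sections supplied by Siu's bigness criterion as in \cite{yuan08}. It succeeds over $S_{n}$ because the error terms are controlled by the degree of $S_{n}$ over $Y$.

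Section \ref{prelim} collects preliminaries and Section \ref{borel} constructs the Borel reductions. Section \ref{homsection} proves Theorem \ref{homogeneous} and its corollaries, and Section \ref{gensection} proves Theorem \ref{general}.

\section{Preliminaries} \label{prelim}

The base field is $\mathbb{C}$. Homology and cohomology have real coefficients.

\subsection{Notation}

We write $\PP(E)$ for the space of one-dimensional quotients of $E$ and $\PP_{*}(E)$ for the space of lines. Pullback symbols are often omitted inside intersection products.

For a reduced projective scheme $X$, let $\Eff_{2}(X) \subset H_{4}(X)$ be the closed convex cone generated by the classes of surfaces. For a morphism $\pi: X \to Y$ of such schemes, let
\begin{itemize}
\item $\cK(\pi) = \Eff_{2}(X) \cap \ker \pi_{*}$, and
\item $\cC(\pi) \subset \cK(\pi)$ be the closed convex cone generated by the contracted surfaces.
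\end{itemize}
Question \ref{mainquestion} asks whether $\cK(\pi) = \cC(\pi)$.

\subsection{Pseudo-effective classes}

Embed $X$ in projective space by a very ample divisor $\cA$. Since $X$ is a retract of a neighborhood, every cohomology class on $X$ is represented by a closed smooth form on that neighborhood. By Wirtinger's theorem, for any smooth $2k$-form $\eta$ on the neighborhood, closed or not, there is a constant $C$ with
\begin{equation} \label{wirtinger}
\Big| \int_{Z} \eta \,\Big| \leq C \, \cA^{k} \cdot Z
\end{equation}
for every effective $k$-cycle $Z$ on $X$. In particular the norm of a pseudo-effective class is bounded by a constant times its degree. The next lemma is standard (cf.~\cite{djv13}, \cite{fl16}).

\begin{lem} \label{extremal}
Let $\pi: X \to Y$ be a morphism and let $\cA$ and $H$ be ample divisors on $X$ and $Y$.
\begin{enumerate}
\item $\cK(\pi) = \{ \alpha \in \Eff_{2}(X) \mid H^{2} \cdot \alpha = 0 \}$. If $\pi$ is finite then $\cK(\pi) = 0$.
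\item Every element of $\cK(\pi)$ is a non-negative combination of elements of $\cK(\pi)$ of the form $\lim_{n} [Z_{n}]/(\cA^{2} \cdot Z_{n})$, where the $Z_{n}$ are irreducible surfaces.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{wirtinger} on $Y$ and, when $\pi$ is finite, from the ampleness of $\pi^{*}H$. For (2), the slice $\cA^{2} = 1$ of $\Eff_{2}(X)$ is compact, and it is the closed convex hull of the normalized classes of irreducible surfaces. Its extreme points are therefore limits of such classes. By (1), $\cK(\pi)$ cuts out a face of the slice, and a face is the convex hull of the extreme points it contains.
\end{proof}

The same compactness shows that $\cK(\pi)$ maps onto the corresponding cone of numerical classes. So our theorems also hold modulo numerical equivalence, which is the setting of \cite{fl16}.

\subsection{Surfaces}

\begin{defn}
A \emph{polarized surface} $(S,A)$ is a smooth connected projective surface with a big and nef divisor. For classes $x,y \in H^{2}(S)$ and a morphism $u: S \to X$ we set
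\[
\ip{x}{y} = \frac{x \cdot y}{A^{2}}, \qquad \qquad [u] = \frac{u_{*}[S]}{A^{2}} \in H_{4}(X).
\]
A \emph{cover} of $(S,A)$ is a surjective morphism to $S$ from a smooth connected projective surface, polarized by the pullback of $A$.
\end{defn}

Blow-ups count as covers. Neither $\ip{x}{y}$ nor $[u]$ changes on passing to a cover. Using the Hodge decomposition, define
\[
\| x \|^{2} = 2\ip{x}{A}^{2} - \ip{x}{x} + 4 \ip{x^{2,0}}{x^{0,2}}.
\]
This is the intersection form with its sign reversed on $A^{\perp} \cap H^{1,1}$. By the Hodge Index Theorem it is positive definite, and
\begin{equation} \label{cauchy}
|\ip{x}{y}| \leq \|x\| \, \|y\|.
\end{equation}
In particular $\ip{D}{D} \leq \ip{D}{A}^{2}$ for every divisor $D$.

\begin{lem} \label{normbound}
Let $W$ be a reduced projective scheme with an ample divisor $H$ and let $\eta \in H^{2}(W)$. There is a constant $C$ such that for every polarized surface $(S,A)$ and every $g: S \to W$,
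\[
|\ip{\eta}{A}| \leq C \ip{H}{A} \qquad \textrm{and} \qquad \| g^{*}\eta \|^{2} \leq 2 \ip{\eta}{A}^{2} + C \ip{H}{H}.
\]
The constant can be chosen uniformly for $\eta$ in a bounded set.
\end{lem}

\begin{proof}
A multiple of $A$ is effective, so the first inequality is \eqref{wirtinger} for curves. Likewise $|\ip{\eta}{\eta}| \leq C \ip{H}{H}$. Represent $\eta$ by a closed form on a neighborhood of $W$, and let $\sigma$ be the holomorphic form on $S$ representing the $(2,0)$-part of the class $g^{*}\eta$. Then $\int \sigma \wedge \overline{\sigma} = \int g^{*}(\eta^{2,0}) \wedge \overline{\sigma}$. The Cauchy--Schwarz inequality and \eqref{wirtinger} give
\[
\int_{S} \sigma \wedge \overline{\sigma} \leq \int_{S} g^{*}(\eta^{2,0} \wedge \eta^{0,2}) \leq C (g^{*}H)^{2}.
\]
For uniformity, choose the representing forms to depend linearly on $\eta$.
\end{proof}

\begin{defn}
Let $(S_{n},A_{n})$ be a sequence of polarized surfaces and let $W$ be a reduced projective scheme with an ample divisor $H$. A sequence of morphisms $g_{n}: S_{n} \to W$ is
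\begin{itemize}
\item \emph{bounded} if $\ip{g_{n}^{*}H}{A_{n}}$ is bounded, and
\item \emph{thin} if it is bounded and $\ip{g_{n}^{*}H}{g_{n}^{*}H} \to 0$.
\end{itemize}
\end{defn}

If $N$ is a nef divisor on $W$ then $cH - N$ is ample for $c \gg 0$. Hence both notions are independent of $H$ and are preserved by composition with a morphism $W \to W'$. If $W \to W'$ is finite and the composed sequence is thin, then so is $g_{n}$. The classes $[g_{n}]$ of a bounded sequence are bounded, and those of a thin sequence tend to zero.

\subsection{Principal bundles} \label{bundles}

Let $G$ be a connected reductive group and let $B$ be a Borel subgroup with unipotent radical $U$. The positive roots are the roots occurring in $U$. Let $P \to Y$ be an \'etale locally trivial principal $G$-bundle over a projective variety, and set $W = P/B$. A character $\chi$ of $B$ gives a line bundle $L_{\chi} = P \times^{B} \mathbb{C}_{\chi}$ on $W$.

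The divisor $-K_{W/Y}$ is relatively ample. If $\rho$ is a simple root and $Q_{\rho} \supset B$ is the corresponding minimal parabolic subgroup, then $W \to P/Q_{\rho}$ is a $\PP^{1}$-bundle with relative tangent bundle $L_{-\rho}$.

Let $V$ be a representation of $G$ and set $\cV = P \times^{G} V$. A fiber $\cV_{y}$ is identified with $V$ up to the action of $G$. A point of $W$ over $y$ fixes this identification up to the action of $B$.

\begin{defn}
A \emph{$G$-family} is a closed subvariety $X \subset \PP_{*}(\cV)$ whose fibers over $Y$ are $G$-stable subsets of $\PP_{*}(V)$. Its \emph{Borel fixed locus} is the closed subset $X^{B} \subset W \times_{Y} X$ of pairs $(w,x)$ such that $w$ identifies $x$ with a $B$-fixed point. We denote the projections by
\[
\pi: X \to Y, \qquad p: X^{B} \to W, \qquad q: X^{B} \to X.
\]
\end{defn}

For a $G$-family we let $\xi$ be the class of $\mathcal{O}(1)$, and we fix an ample divisor $H$ on $Y$ such that $\cA = \xi + \pi^{*}H$ is ample.

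A normal projective $G$-variety $F$ embeds equivariantly in some $\PP_{*}(V)$ by \cite[Corollary 1.6]{git}. Thus $X = P \times^{G} F$ is a $G$-family, and in this case $X^{B} = W \times F^{B}$.

\section{Borel Reductions} \label{borel}

A ruled surface has multisections on which the relative tangent bundle has normalized degree at most $\epsilon$, for any $\epsilon > 0$. Over a base of dimension two the second Chern class is an obstruction to the analogous statement. The obstruction disappears along a thin sequence.

\begin{lem} \label{ruled}
Let $W \to W'$ be an \'etale locally trivial $\PP^{1}$-bundle of projective varieties with relative tangent bundle $\tau$, and let $S_{n} \to W'$ be a thin sequence. After replacing the $S_{n}$ by covers, there is a thin sequence of lifts $S_{n} \to W$ with
\[
\limsup_{n} \, \ip{\tau}{A_{n}} \leq 0.
\]
\end{lem}

\begin{proof}
Choose an ample divisor $H$ on $W'$ such that $M = \tau + H$ is ample. We drop the index $n$ and work on the smooth threefold $S \times_{W'} W$. For divisors $D,D'$ on $S$ we have
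\[
\tau \cdot D \cdot D' = 2 \, D \cdot D' \qquad \textrm{and} \qquad \tau^{2} \cdot D = 0,
\]
the latter because the relative canonical class of a ruled surface has square zero. The number $\kappa = \tau^{3}/A^{2}$ is the value of a fixed class in $H^{4}(W')$, namely the fiber integral of $\tau^{3}$, on the normalized class of $S$. So $\kappa \to 0$ by thinness.

For a rational number $\epsilon > 0$ the divisor $N = \tau + H + \epsilon A$ is nef, and
\begin{align*}
N^{3} - 3N^{2} \cdot H & = \tau^{3} + 6(H + \epsilon A)^{2} - 12 (H + \epsilon A) \cdot H \\
& = \big( \kappa - 6\ip{H}{H} + 6\epsilon^{2} \big) A^{2}.
\end{align*}
We can choose $\epsilon = \epsilon_{n} \to 0$ so that this is positive. Siu's criterion \cite[Theorem 2.2.15]{lazarsfeld04} states that a difference $N - H$ of nef $\mathbb{Q}$-divisors on a threefold is big if $N^{3} > 3N^{2} \cdot H$. Hence $\tau + \epsilon A$ is $\mathbb{Q}$-linearly equivalent to an effective $\mathbb{Q}$-divisor $\Sigma$. We compute
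\begin{align*}
\Sigma \cdot M \cdot A & = 2 \big( \ip{H}{A} + \epsilon \big) A^{2}, \\
\Sigma \cdot M^{2} & = 2 \big( \tfrac{1}{2}\kappa + \ip{H}{H} + 2\epsilon \ip{H}{A} \big) A^{2}.
\end{align*}
Choose positive numbers $\theta = \theta_{n} \to 0$ with $\Sigma \cdot M^{2} \leq 2\theta^{2}A^{2}$.

Let $\Sigma_{i}$ be the components of $\Sigma$ that dominate $S$, with coefficients $a_{i}$ and degrees $d_{i}$ over $S$. Then $\sum a_{i}d_{i} = 2$. The other components contribute non-negatively to both products above, since $M$ and $A$ are nef. A resolution of $\Sigma_{i}$ is a cover of $S$ with a map to $W$. Averaging with the weights $a_{i}d_{i}/2$, we find one such cover on which
\[
\ip{M}{A} + \theta^{-1}\ip{M}{M} \leq \ip{H}{A} + \epsilon + \theta.
\]
Both terms on the left are non-negative. Thus $\ip{M}{A}$ is bounded, $\ip{M}{M} \to 0$, and $\ip{\tau}{A} \leq \epsilon + \theta$.
\end{proof}

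\begin{prop} \label{reduction}
Let $P \to Y$ and $W = P/B$ be as in Section \ref{bundles}. Let $S_{n} \to Y$ be a thin sequence and fix $\epsilon > 0$. After passing to a subsequence and to covers, there is a thin sequence of lifts $g_{n}: S_{n} \to W$ such that
\[
\lim_{n} \, \ip{L_{\rho}}{A_{n}} \geq -\epsilon
\]
for every positive root $\rho$.
\end{prop}

\begin{proof}
First we find some thin lift. Embed $W$ in projective space. Containing a given curve imposes at least $d+1$ conditions on hypersurfaces of degree $d$. So by cutting $W$ successively with $\dim G/B$ general hypersurfaces of degree greater than $\dim Y$, we obtain a closed subset $W_{0}$ that is finite and surjective over $Y$. Covers of the $S_{n}$ lift to $W_{0}$, and these lifts are thin.

Given a thin lift, we may pass to a subsequence so that $\deg L = \lim \ip{L}{A_{n}}$ exists for every line bundle $L$ on $W$. The degrees of line bundles coming from $Y$ do not depend on the lift. Since $-K_{W/Y}$ becomes ample after adding such a line bundle, $\deg(-K_{W/Y})$ has a lower bound that does not depend on the lift.

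Fix $\epsilon' > 0$ and suppose that $\deg L_{\rho} < -\epsilon'$ for some simple root $\rho$. Project the lift to $W' = P/Q_{\rho}$ and lift it again using Lemma \ref{ruled}. Along a subsequence, the degree of $\tau = L_{-\rho}$ drops from more than $\epsilon'$ to at most $0$. Since $-K_{W/Y} = \tau - K_{W'/Y}$ and the maps to $W'$ are unchanged, $\deg(-K_{W/Y})$ drops by more than $\epsilon'$. This can only happen finitely many times. We end with a thin lift for which $\deg L_{\rho} \geq -\epsilon'$ for all simple roots. Every positive root is a sum of simple roots, so it suffices to take $\epsilon'$ small.
\end{proof}

Along a thin sequence, a lower bound on the degree is enough to produce sections.

\begin{lem} \label{sections}
Let $g_{n}: S_{n} \to W$ be a thin sequence, let $\epsilon > 0$ be rational, and let $L$ be a line bundle on $W$ with $\lim \ip{L}{A_{n}} \geq -\epsilon$. For large $n$, after replacing $S_{n}$ by a cover, there is an effective divisor $\Delta$ on $S_{n}$ such that $g_{n}^{*}L \otimes \mathcal{O}(\Delta)$ has a non-zero section and $3\epsilon A_{n} - \Delta$ is pseudo-effective.
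\end{lem}

\begin{proof}
Thinness gives $\ip{L}{L} \to 0$. So $D = L + 3\epsilon A_{n}$ satisfies $\lim \ip{D}{D} \geq 3\epsilon^{2}$ and $\lim \ip{D}{A_{n}} \geq 2\epsilon$. By Riemann--Roch, $D$ is big for large $n$. Choose $k>0$ such that $3k\epsilon A_{n}$ is linearly equivalent to an effective divisor $D_{0}$ and $kD$ has a non-zero section. Then $g_{n}^{*}L^{\otimes k}$ has a non-zero rational section with poles bounded by $D_{0}$. On a suitable cover this section has a $k$-th root, whose polar divisor $\Delta$ satisfies $k\Delta \leq D_{0}$.
\end{proof}

\section{Homogeneous Fibers} \label{homsection}

This section proves Theorem \ref{homogeneous}. The following example is the model for the argument.

\begin{exmple}
Let $Z_{n} \subset \PP^{2} \times \PP^{1}$ be the graph of a general pencil of curves of degree $n$. The classes $\frac{1}{n}[Z_{n}]$ converge to a class killed by the projection to $\PP^{2}$. Scaling the coordinate on $\PP^{1}$ degenerates $Z_{n}$ to a constant section, which is negligible after dividing by $n$, together with a contracted surface. If the product is replaced by $\PP(T_{\PP^{2}})$, there are no non-trivial automorphisms over $\PP^{2}$, and we are forced to allow poles.
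\end{exmple}

The next lemma bounds the cost of the poles. Let $X$ be a $G$-family. A morphism $u: S \to X$ is given by the map $\pi u: S \to Y$ and a line subbundle $\ell \subset (\pi u)^{*}\cV$.

\begin{lem} \label{flow}
Let $(S,A)$ be a polarized surface, let $u: S \to X$ be a morphism, and set $a = \ip{u^{*}\cA}{A}$. Let $\cE \subset (\pi u)^{*}\cV$ be a subbundle containing $\ell$. Suppose that $\Gamma = \mathbb{G}_{a}$ or $\mathbb{G}_{m}$ acts linearly on the fibers of $\cE$ over a dense open subset of $S$, preserving the set of lines that belong to $X$. Suppose that every $t \in \Gamma$ extends to a homomorphism $\cE \to \cE(\Delta)$, where $\Delta$ is an effective divisor and $\delta A - \Delta$ is pseudo-effective for some $\delta \geq 0$.

Let $u' = \lim_{t \to \infty} t \cdot u$, defined at the generic point of $S$ and made into a morphism by blowing up. Then $\ip{u'^{*}\cA}{A} \leq a + \delta$ and
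\[
[u] = [u'] + R - R'
\]
for classes $R,R' \in \cC(\pi)$ with $\cA^{2} \cdot R' \leq 2a\delta + \delta^{2}$.
\end{lem}

\begin{proof}
Over the function field of $S$, the orbit map $t \mapsto t \cdot u$ extends to a morphism from $\PP^{1} \supset \Gamma$. It gives a rational map $u_{t}: S \dashrightarrow X$ for each $t \in \PP^{1}$. Let $\mathcal{Z} \subset (S \times_{Y} X) \times \PP^{1}$ be the closure of its graph. This is an irreducible threefold, and its fibers $Z_{t}$ over $\PP^{1}$ are homologous effective $2$-cycles. Each $Z_{t}$ is the sum of the graph of $u_{t}$ and an effective cycle $R_{t}$ that does not dominate $S$. The image of $R_{t}$ in $X$ therefore has class in $\cC(\pi)$. Since $\mathcal{Z}$ is irreducible, $R_{t} = 0$ for general $t$.

Let $e \in \Gamma$ be the identity. Define $R$ and $R'$ to be the classes of $R_{\infty}$ and $R_{e}$ in $X$, divided by $A^{2}$. The equality $[u] + R' = [u'] + R$ follows.

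For the estimates, take a general $t$. The map $u_{t}$ is defined by a non-zero homomorphism $\ell(-\Delta) \to \cE$. So on a blow-up resolving $u_{t}$, the class $u^{*}\xi + \Delta - u_{t}^{*}\xi$ is effective. Thus $u^{*}\cA + \delta A$ and $u_{t}^{*}\cA$ are nef and their difference is pseudo-effective. It follows that
\[
\ip{u_{t}^{*}\cA}{A} \leq a + \delta, \qquad \ip{u_{t}^{*}\cA}{u_{t}^{*}\cA} \leq \ip{u^{*}\cA}{u^{*}\cA} + 2a\delta + \delta^{2}.
\]
The second inequality and $\cA^{2} \cdot Z_{e} = \cA^{2} \cdot Z_{t}$ give the bound on $R'$. The first gives the bound on $u'$, because $\cA \cdot A \cdot Z_{\infty} = \cA \cdot A \cdot Z_{t}$ and $\cA \cdot A \cdot R_{\infty} \geq 0$.
\end{proof}

We can now reduce Question \ref{mainquestion} to the Borel fixed locus.

\begin{prop} \label{localization}
For any $G$-family $\pi: X \to Y$, the cone $\cK(\pi)$ is the closure of $\cC(\pi) + q_{*}\cK(p)$.
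\end{prop}

\begin{proof}
It is clear that $\cK(\pi)$ contains this closure. For the converse, by Lemma \ref{extremal} we may assume that $\alpha \in \cK(\pi)$ is a limit of normalized classes of irreducible surfaces. Let $u_{n}: S_{n} \to X$ be their resolutions, polarized by $A_{n} = u_{n}^{*}\cA$. Then $[u_{n}] \to \alpha$, we have $\ip{u_{n}^{*}\cA}{A_{n}} = 1$, and the sequence $\pi u_{n}$ is thin. Fix a rational $\epsilon > 0$ and choose lifts $g_{n}: S_{n} \to W$ of $\pi u_{n}$ as in Proposition \ref{reduction}.

List the positive roots $\rho_{1},\ldots,\rho_{m}$ in order of non-increasing height. Let $U_{i}$ be the subgroup generated by the first $i$ root subgroups; it is normal in $B$. The invariants $V_{i} = V^{U_{i}}$ form a chain of $B$-submodules $V = V_{0} \supset \cdots \supset V_{m} = V^{U}$. They define subbundles $\cV_{i}$ of the pullback of $\cV$ to $W$.

A root vector $e_{i}$ for $\rho_{i}$ acts nilpotently on $V_{i-1}$ with kernel $V_{i}$. For $b \in B$ we have $\mathrm{Ad}(b)e_{i} \equiv \rho_{i}(b)e_{i}$ modulo the Lie algebra of $U_{i-1}$, which kills $V_{i-1}$. Hence $e_{i}$ defines a homomorphism
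\[
L_{\rho_{i}} \to \mathrm{End}(\cV_{i-1}).
\]

Fix a large $n$. We modify $u_{n}$ in $m+1$ steps, passing to covers as needed and never changing $g_{n}$. Suppose that the line $\ell$ of the current map lies in $g_{n}^{*}\cV_{i-1}$, as it does initially for $i=1$. Lemma \ref{sections} gives a non-zero section of $g_{n}^{*}L_{\rho_{i}}(\Delta)$, and hence a nilpotent map $\nu: g_{n}^{*}\cV_{i-1} \to g_{n}^{*}\cV_{i-1}(\Delta)$. With $r = \dim V$, the maps
\[
\exp(t\nu): g_{n}^{*}\cV_{i-1} \to g_{n}^{*}\cV_{i-1}(r\Delta)
\]
define an action of $\mathbb{G}_{a}$ away from $\Delta$. On each fiber it acts through elements of $G$, so it preserves $X$. Apply Lemma \ref{flow} with $\delta = 3r\epsilon$. The limit is a fixed point of the action, so the line of the new map lies in $g_{n}^{*}\cV_{i}$.

After $m$ steps the line lies in $g_{n}^{*}\cV_{m}$. The group $B$ acts on $V_{m}$ through the torus $B/U$. As this torus is commutative, it acts on the bundle $\cV_{m}$ by automorphisms. Choose a one-parameter subgroup that separates the weights of $V_{m}$, and apply Lemma \ref{flow} once more with $\Delta = 0$ and $\delta = 0$. The resulting line is fixed by $B$.

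We obtain morphisms $v_{n}: S_{n} \to X^{B}$ with $pv_{n} = g_{n}$. Writing again $\delta = 3r\epsilon$, they satisfy $\ip{v_{n}^{*}q^{*}\cA}{A_{n}} \leq 1 + m\delta$ and
\[
[u_{n}] = q_{*}[v_{n}] + R_{n} - R'_{n},
\]
where $R_{n},R_{n}' \in \cC(\pi)$ and
\[
\cA^{2} \cdot R'_{n} \leq m \big( 2(1+m\delta)\delta + \delta^{2} \big).
\]
Since $X^{B}$ is closed in $W \times X$, the sequence $v_{n}$ is bounded. Along a subsequence $[v_{n}]$ converges to some $\beta$, and $\beta \in \cK(p)$ because $g_{n}$ is thin. The classes $R_{n}$ and $R_{n}'$ have bounded degree, so we may assume that they converge too. Thus $\alpha = q_{*}\beta + R - R'$ with $R,R' \in \cC(\pi)$. As $\epsilon \to 0$, the degree of $R'$, and hence $R'$ itself, tends to zero.
\end{proof}

\begin{thrm} \label{closedorbits}
Let $\pi: X \to Y$ be a $G$-family such that every fiber contains only finitely many closed $G$-orbits. Then $\cK(\pi) = \cC(\pi)$.
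\end{thrm}

\begin{proof}
The orbit of a $B$-fixed point is closed, and each closed orbit contains exactly one $B$-fixed point. So $p: X^{B} \to W$ is finite and $\cK(p) = 0$. Apply Proposition \ref{localization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
The automorphism group of the fiber $F$ is a linear algebraic group whose identity component $G$ is semisimple and acts transitively. After a connected finite \'etale base change $Y' \to Y$, the fibration becomes $\pi': P \times^{G} F \to Y'$ for a principal $G$-bundle $P$. The pullback of a class $\alpha \in \cK(\pi)$ lies in $\cK(\pi')$ by Lemma \ref{extremal} (1), hence in $\cC(\pi')$ by Theorem \ref{closedorbits}. Its pushforward is a positive multiple of $\alpha$ and lies in $\cC(\pi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coherent}]
Let $\pi: X \to Y$ be the Grassmannian with its reduced structure, and fix ample divisors $\cA$ and $H$ on $X$ and $Y$. We may assume that $\alpha \in \cK(\pi)$ is the limit of $[Z_{n}]/(\cA^{2} \cdot Z_{n})$ for irreducible surfaces $Z_{n}$. Replace $Y$ by a minimal closed subset containing $\pi(Z_{n})$ for infinitely many $n$, and pass to that subsequence. Then $Y$ is irreducible, and each proper closed subset of $Y$ contains $\pi(Z_{n})$ for only finitely many $n$.

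Choose a projective birational morphism $Y' \to Y$ such that the pullback of $\cF$ modulo torsion is locally free. Let $\pi': X' \to Y'$ be its Grassmann bundle. Then $X' \subset X \times_{Y} Y'$, and $X' \to X$ is an isomorphism over a dense open subset of $Y$. So for large $n$ the surface $Z_{n}$ has a strict transform $Z_{n}'$.

Let $H'$ be ample on $Y'$, so that $\cA + H'$ is ample on $X'$. For some $c$ the divisor $cH - H'$ is linearly equivalent to an effective divisor, whose support does not contain $\pi'(Z_{n}')$ for large $n$. Therefore
\[
H'^{2} \cdot Z_{n}' \leq c^{2} H^{2} \cdot Z_{n}, \qquad (\cA + H')^{2} \cdot Z_{n}' \leq (\cA + cH)^{2} \cdot Z_{n}.
\]
A subsequence of $[Z_{n}']/(\cA^{2} \cdot Z_{n})$ thus converges to a class in $\cK(\pi') = \cC(\pi')$ that pushes forward to $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wedge}]
Rescale $H$ so that $\cA = \xi + H$ is ample. By compactness, $\xi^{2} + cH^{2}$ is positive on $\Eff_{2}(\PP(E)) \setminus \{0\}$ for $c \gg 0$ exactly when $\xi^{2}$ is positive on $\cK(\pi) \setminus \{0\}$. By Theorem \ref{homogeneous}, this says that $\xi^{2} - \epsilon \cA^{2}$ is non-negative on all contracted surfaces for some $0 < \epsilon < 1$. On such surfaces $\cA^{2} = \xi^{2} + 2\,\xi \cdot H$. So the condition is that $\xi^{2} - t \, \xi \cdot H$ is non-negative on all contracted surfaces for some $t > 0$.

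Let $C$ be the normalization of a curve in $Y$, and let $\mu_{1} \leq \mu_{2} \leq \cdots$ be the Harder--Narasimhan slopes of $E|_{C}$, repeated according to rank. By the main theorem of \cite{fulger11}, $\xi^{2} - t \, \xi \cdot H$ is non-negative on all surfaces in $\PP(E|_{C})$ if and only if
\[
t \, H \cdot C \leq \mu_{1} + \mu_{2} = \mu_{\min}\big( \textstyle\bigwedge^{2}E|_{C} \big).
\]
This holds for all $C$ exactly when the twisted bundle $(\bigwedge^{2}E)\langle -tH \rangle$ is nef. Such a $t > 0$ exists exactly when $\bigwedge^{2}E$ is ample.
\end{proof}

\section{Arbitrary Fibers} \label{gensection}

This section proves Theorem \ref{general}. By Proposition \ref{localization} it remains to understand the projection from a product. Degeneration is of no further use here, as the following example indicates.

\begin{exmple}
Let $\phi$ be an automorphism of a projective K3 surface $S$ whose action on $H^{2}(S)$ has spectral radius $\lambda > 1$. The graphs $Z_{n}$ of the iterates $\phi^{n}$ do not deform in $S \times S$. The classes $\lambda^{-n}[Z_{n}]$ converge to a non-zero class killed by both projections. It is the exterior product of two nef eigenvectors of $\phi$, so it is a limit of positive multiples of products of curves. These products are not obtained by moving the $Z_{n}$.
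\end{exmple}

The decomposability seen in this example is a general feature. It lets us replace the given surfaces by fiber products over $\PP^{1}$.

\begin{prop} \label{product}
Let $W$ and $F$ be reduced projective schemes and let $p: W \times F \to W$ be the projection. Then
\[
\cK(p) \subset \cC(p) + \big( H_{1}(W) \otimes H_{3}(F) \big).
\]
\end{prop}

\begin{proof}
Fix very ample divisors $H$ on $W$ and $H'$ on $F$. By Lemma \ref{extremal} we may assume that $\beta \in \cK(p)$ is the limit of $[u_{n}]$, where
\[
u_{n} = (g_{n},f_{n}): S_{n} \to W \times F
\]
is a resolution of an irreducible surface, polarized by the pullback $A_{n}$ of $H + H'$. The sequence $g_{n}$ is thin. We may assume that each $g_{n}$ has two-dimensional image, since otherwise $\beta \in \cC(p)$. We drop the index $n$ from the surfaces and maps.

Blow up the base points of the pullback of a general pencil in $|H|$, obtaining $\widetilde{S} \to \PP^{1}$. Let $C \in |A|$ be a general curve. It is smooth and irreducible, it avoids the base points, and it has degree $d = H \cdot A > 0$ over $\PP^{1}$. The scheme $S' = C \times_{\PP^{1}} \widetilde{S}$ is finite and flat of degree $d$ over $\widetilde{S}$. It is also flat over $C$, with fibers the members of the pencil. Define
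\[
v: S' \to W \times F, \qquad v(c,s) = (g(c),f(s)),
\]
and set $\beta_{n}' = v_{*}[S']/(d \, A^{2})$. The image of $S'$ in $W$ is a curve, so $\beta'_{n} \in \cC(p)$.

We claim that $[u_{n}] - \beta_{n}'$ tends to zero on $H^{i}(W) \otimes H^{4-i}(F)$ for every $i \neq 1$. For $i = 0$ the two classes agree. For $i = 3$ and $i = 4$ the class $\beta_{n}'$ gives zero, and for $i=4$ the claim follows from thinness.

For $i = 3$, represent $\eta \in H^{3}(W)$ and $\zeta \in H^{1}(F)$ by smooth forms on neighborhoods of $W$ and $F$. Let $\omega$ be the pullback to $S$ of the sum $\omega_{W} + \omega_{F}$ of the Fubini--Study forms. At a general point of $S$, let $1 \geq s_{1} \geq s_{2}$ be the singular values of the complex linear map $dg$ with respect to $\omega$ and $\omega_{W}$. Then $g^{*}\omega_{W}^{2} = s_{1}^{2}s_{2}^{2} \, \omega^{2}$, while $|g^{*}\eta| = O(s_{1}^{2}s_{2})$ and $|f^{*}\zeta| = O(1)$, with constants independent of $n$. By the Cauchy--Schwarz inequality,
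\[
(\eta \otimes \zeta) \cdot [u_{n}] = O\Big( \frac{1}{A^{2}} \int_{S} s_{1}s_{2} \, \omega^{2} \Big) = O\big( \ip{H}{H}^{1/2} \big) \to 0.
\]

For $i = 2$, take $\eta \in H^{2}(W)$ and $\zeta \in H^{2}(F)$, and set $t_{n} = \ip{\eta}{A}/\ip{H}{A}$. Using the fibration $S' \to C$ we find
\[
(\eta \otimes \zeta) \cdot \beta_{n}' = \frac{(\eta \cdot A)(H \cdot \zeta)}{d \, A^{2}} = t_{n} \ip{H}{\zeta}.
\]
So we must show that $\ip{\eta - t_{n}H}{\zeta} \to 0$. By Lemma \ref{normbound} the numbers $t_{n}$ and the norms $\| f^{*}\zeta \|$ are bounded. Since $\ip{\eta - t_{n}H}{A} = 0$, the same lemma gives
\[
\| g^{*}(\eta - t_{n}H) \|^{2} = O\big( \ip{H}{H} \big) \to 0.
\]
Now \eqref{cauchy} proves the claim.

The class $(H+H')^{2}$ has no component with $i = 1$, so the $\beta'_{n}$ have bounded degree. A subsequence converges to some $\beta' \in \cC(p)$, and $\beta - \beta' \in H_{1}(W) \otimes H_{3}(F)$ by the claim.
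\end{proof}

The following statement needs no hypothesis on Betti numbers and contains Theorem \ref{general}.

\begin{thrm}
Let $G$ be a connected reductive group, let $P$ be a principal $G$-bundle over a projective variety $Y$, and let $F$ be a normal projective $G$-variety. Let $\pi: X = P \times^{G} F \to Y$ be the projection, set $W = P/B$, and let
\[
\Theta = q_{*}\big( H_{1}(W) \otimes H_{3}(F^{B}) \big) \subset H_{4}(X).
\]
Then $\cK(\pi) \subset \cC(\pi) + \Theta$. Moreover $\Theta = 0$ if $H_{1}(Y) = 0$ or if the map $H_{3}(F^{B}) \to H_{3}(F)$ is zero.
\end{thrm}

\begin{proof}
Since $X^{B} = W \times F^{B}$, Propositions \ref{localization} and \ref{product} show that $\cK(\pi)$ lies in the closure of $\cC(\pi) + \Theta$. We check that this sum is closed. The group $B$ acts by a single character on all the lines belonging to a given connected component of $F^{B}$. So on each connected component of $W \times F^{B}$, the class $q^{*}\cA$ is a sum of pullbacks from the two factors. Hence $\cA^{2}$ vanishes on $\Theta$. In a convergent sequence in $\cC(\pi) + \Theta$, the summands in $\cC(\pi)$ therefore have bounded degree, and they converge along a subsequence.

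The fibers of $W \to Y$ are connected and simply connected, so $H_{1}(W) = H_{1}(Y)$. This gives the first vanishing criterion. For the second, recall that $H_{1}(W)$ is spanned by loops $S^{1} \to W$. Since $B$ is connected, each loop lifts to a loop in $P$. The lift defines a continuous map $S^{1} \times F \to X$ that extends the map $S^{1} \times F^{B} \to X$ induced by $q$. So for $z \in H_{3}(F^{B})$, the class $q_{*}([S^{1}] \otimes z)$ depends only on the image of $z$ in $H_{3}(F)$.
\end{proof}

\end{document}
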